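# EXISTENCE OF PATTERSON'S CROSSOVER DESIGNS WITH THE SMALLEST NUMBER OF SUBJECTS

Claude

*Autonomous unpublished manuscript*

A Patterson design with $v$ treatments, $p<v$ periods and $n$ subjects can exist only if $n=vt$ and $t(p-1)=\lambda(v-1)$ for integers $t$ and $\lambda$. We show that (a) these conditions are sufficient as soon as $p-1$, $v-p$, $\lambda$ and $t-\lambda$ all exceed a fixed power of $\log v$ and (b) for each $v$, apart from $v^{o(1)}$ values of $p$, a Patterson design exists if and only if $n$ is a multiple of $v(v-1)/\gcd(p-1,v-1)$. Neither result makes any arithmetic assumption on $v$.

Further, we obtain (c) exact designs which are universally optimal for direct effects among all crossover designs, again for all but $v^{o(1)}$ values of $p$.

**1. Introduction.** In a crossover design each of $n$ subjects is observed over $p$ periods and receives one of $v$ treatments in each period. A treatment may still act in the period after its application, so one wants all pairs of treatments to be compared equally well in both their direct and their residual effects. Williams [19] constructed such designs for $p=v$. Patterson [15] took up the case $p<v$, found the conditions for balance and looked for designs with as few subjects as possible. His conditions force $n$ to be a multiple of $v(v-1)/\gcd(p-1,v-1)$.

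The merits of these designs are well understood. For $p=v$, Hedayat and Afsarinejad [4], Cheng and Wu [2], Kunert [9] and Hedayat and Yang [5] proved that they are universally optimal (UO), in the sense of Kiefer [8], in various classes. For $p<v$, Shah, Bose and Raghavarao [17] proved UO for direct and for residual effects among connected designs which never repeat a treatment in consecutive periods. Kunert and Stufken [10] proved UO for direct effects among all designs in a model with self and mixed carryover effects. Each of these results takes the existence of the design as a hypothesis.

Much less is known about existence. For $p=v$ one can take $n=v$ when $v$ is even [19] or composite [6], and $n=2v$ always. For $p<v$, Patterson's constructions rest on finite fields or on block designs which have to be found first. When $v$ is a prime power they give $n=v(v-1)$ for every $p$. The difficulty is that the subjects must form a balanced incomplete block design, both with and without the last period.

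The asymptotic theory of Wilson [20], Lamken and Wilson [13], Keevash [7] and Glock, Kühn, Lo and Osthus [3] treats block sizes which are fixed or grow very slowly with $v$. For arbitrary $p$ and $v$, the best result we know follows from Kuperberg, Lovett and Peled [11]. They obtain a pairwise uniform family of at most $v^c$ permutations, and the first $p$ positions of these form a Patterson design. Here $c$ is an unspecified constant, whereas the divisibility bound is at most $v(v-1)$.

In this paper we show that the divisibility bound is the true minimum for all but $v^{o(1)}$ values of $p$, and that every multiple of it occurs. The periods may number anything from a power of $\log v$ to nearly $v$. Next, we combine our designs as Stufken [18] did, to obtain designs which attain the unrestricted bound of Kushner [12]. The results are asymptotic, and they do not add to the tables of small designs.

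We use the method of differences [1]. Most base blocks are random, and a small family of blocks, set aside in advance, cancels the resulting error exactly. This is the absorption method of Rödl, Ruciński and Szemerédi [16]. Pushing the error into smaller and smaller regions follows the idea of [3], and solving an integer system by decreasing scales is in the spirit of Lindström [14]. We build two absorbers and let each correct the error made by the other, which gives the independence we need. The order of the treatments is settled last.

**2. Preliminaries.** Consider a design in which no subject receives a treatment twice. It is a *Patterson design* if, for some $t$ and $\lambda$ and all treatments $i\ne j$, the following hold:

(a) Treatment $i$ is given to $t$ subjects in each period.

(b) Treatment $i$ is immediately followed by $j$ on $\lambda$ subjects.

(c) Exactly $\lambda$ subjects receive $i$ in the last period and $j$ earlier.

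(d) Exactly $(p-2)\lambda$ subjects receive both $i$ and $j$ in the first $p-1$ periods.

By (c) and (d), $i$ and $j$ meet on $p\lambda$ subjects, so this agrees with the definition in [17]. Counting gives

$$n=vt,\qquad t(p-1)=\lambda(v-1).\tag{2.1}$$

THEOREM 2.1. *There is an absolute constant $C_0$ such that a Patterson design exists whenever $2\le p<v$, the positive integers $n,t,\lambda$ satisfy (2.1), and*
$$\min(p-1,\ v-p,\ \lambda,\ t-\lambda)\ge(\log v)^{C_0}.$$

COROLLARY 2.2. *Let $g_1=\gcd(p-1,v-1)$. If $\min(p-1,v-p)\ge g_1(\log v)^{C_0}$, a Patterson design exists if and only if $v(v-1)/g_1$ divides $n$. For given $v$, this covers all but $v^{o(1)}$ values of $p<v$.*

Indeed, the solutions of (2.1) are the multiples of $(\lambda,t-\lambda)=(p-1,v-p)/g_1$. For an excluded $p$, either $p-1$ or $v-p$ is a divisor of $v-1$ times an integer below $(\log v)^{C_0}$, and $v-1$ has $v^{o(1)}$ divisors.

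We now prepare the proof of the theorem. Let the treatments be the elements of $\mathbb Z_v$, and put $\Omega=\mathbb Z_v\setminus\{0\}$. A *base sequence* is an ordering of a $(p-1)$-subset $T$ of $\Omega$, followed by $0$. Its *steps* are the differences between each term and the preceding one. The translates of $t$ base sequences satisfy (a). They form a Patterson design if each $\delta\in\Omega$ lies in $\lambda$ of the sets $T$, is a difference within these sets $(p-2)\lambda$ times, and is a step $\lambda$ times. For $v=7$ an example is $(6,1,0)$, $(5,2,0)$, $(3,4,0)$.

Patterson designs can be juxtaposed, and $t=v-1$ always satisfies (2.1). Hence we may assume $t<2(v-1)$. We work with the sets $T$ or with their complements in $\Omega$, whichever are smaller, and call these *blocks*. Put

$$k=\min(p-1,v-p),\quad \rho=\frac k{v-1}\le\frac12,\quad \mu=t\rho=\min(\lambda,t-\lambda),$$
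$$\ell=\log v,\qquad \Lambda=\mu^{0.01},\qquad L=\mu^{0.6}.$$

Then $\mu<2k$ and $\lambda<2p$. By increasing $C_0$ we may take $v$ to be large.

We write $X\lesssim Y$, or $X=\tilde O(Y)$, if $|X|\le\ell^CY$ for an absolute constant $C$. Since $C_0$ is chosen last, such factors are negligible against any fixed positive power of $\mu$. An event holds *whp* if its failure probability is uniformly smaller than every fixed power of $1/v$. All our quantities are polynomially bounded, and we consider polynomially many events at a time. Thus the exceptional events do not affect our estimates, and constructions may be defined arbitrarily on them.

We use the inequalities of Chernoff, Hoeffding, Bernstein and McDiarmid. In particular, a sum of independent terms, each whp $\tilde O(a)$, with total variance $\tilde O(b^2)$, is whp within $\tilde O(a+b)$ of its mean. This also applies to sums over a uniformly random subset of given size, since that is a binomial subset conditioned on an event of probability at least $1/(v+1)$.

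Sets are identified with their indicator functions, $e_x$ is the unit mass at $x$, and $E_\delta=e_\delta+e_{-\delta}$. For functions on $\mathbb Z_v$ put

$$\hat f(\theta)=\sum_xf(x)e^{2\pi i\theta x/v},\qquad \Phi(f,f')(\delta)=\sum_xf(x+\delta)f'(x)\quad(\delta\ne0),$$

with $\Phi(f,f')(0)=0$ and $\Phi(f)=\Phi(f,f)$. For a uniformly random $k$-subset $B$ of $\Omega$,
$$\mathbb E\Phi(B)=U:=\frac{k(k-1)}{v-1}\,\Omega.$$

A function is *integral* if it is an integer combination of the $E_\delta$, $\delta\neq0$. It has *range* $D$ if it is supported on $|\delta|\le D$. An *error* is an even function with value $0$ at $0$ and with total $0$. We measure errors by

$$\|w\|_{\sigma,D}=\max\Big\{\frac{\|w\|_\infty}{\sigma},\ \frac{\|w\|_2}{\sqrt{\sigma D}},\ \frac{\|\hat w\|_\infty}{D}\Big\},\qquad \|w\|_*=\|w\|_{k,v}.$$

Note that $\|w\|_2\le\|\hat w\|_\infty$, and that restricting $w$ to an interval multiplies $\|\hat w\|_\infty$ by $O(\ell)$. If $w$ has range $O(D)$ and $\sigma\ge1$, then $\|w\|_{\sigma,D}=O(\|w\|_\infty)$.

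We call $f$ *$\sigma$-flat* if $\|\hat f\|_\infty\lesssim\sqrt\sigma$. A block, or a sum of two blocks, is *flat* if its transform is $\tilde O(\sqrt k)$ at every $\theta\neq0$. A flat block $B$ has $\|(\Phi(B)-U)^\wedge\|_\infty\lesssim k$.

LEMMA 2.3. *Let $(f_j,f_j')$, $j\le m$, be independent pairs of random functions bounded by $2$. Suppose that whp each $f_j'$ has $\tilde O(\tau)$ nonzero values, where $1\le\tau\le\sigma$. Put $F=\sum_j\{\Phi(f_j,f'_j)-\mathbb E\Phi(f_j,f'_j)\}$.*

(i) *If $\sum_j\mathbb E\Phi(|f_j|,|f_j'|)\lesssim K\tau$ at every point, where $K\ge1$, then whp $\|F\|_\infty\lesssim\tau\sqrt K$.*

(ii) *If whp $f_j$ is $\sigma$-flat and $f_j'$ is $\tau$-flat, then whp $\|\hat F\|_\infty\lesssim\sqrt{m\sigma\tau}$. No bound at $\theta=0$ is needed if the total of $\Phi(f_j,f_j')$ is nonrandom.*

PROOF. In (i) the terms are $\tilde O(\tau)$ and their total variance is $\tilde O(K\tau^2)$. In (ii) the transform of $\Phi(f_j,f_j')$ is $\hat f_j\overline{\hat f_j'}-\sum_xf_j(x)f_j'(x)\lesssim\sqrt{\sigma\tau}$. ∎

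When $\tau=\sigma\le D$ and $m\sigma\lesssim KD$, the two parts together give $\|F\|_{\sigma,D}\lesssim\sqrt K$.

LEMMA 2.4. *Let $V_1,\dots,V_m$ take values $0,\pm1$ and vanish outside a fixed set of size $O(D)$. Suppose that the vectors $V(x)=(V_j(x))_j$ are independent, and that whp each has $\tilde O(K)$ nonzero coordinates. Suppose also that each coordinate is nonzero with probability $\tilde O(\pi)$, where $m\pi\lesssim K$ and $\pi D\ge1$. Then whp $\sum_j\{\Phi(V_j)-\Phi(\mathbb EV_j)\}\lesssim K\sqrt{\pi D}$ at every point.*

PROOF. The terms of $\sum_x\langle V(x+\delta),V(x)\rangle$ fall into three classes of independent variables. Each is $\tilde O(K)$ and has mean absolute value $\tilde O(K\pi)$, so the total variance is $\tilde O(K^2\pi D)$. ∎

**3. Biased splits.** In this section we show how to reduce an error by changing blocks in pairs. A *twin* is a pair of blocks $B,B'$. With $s=B+B'$ and $d=B-B'$,

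$$\Phi(B)+\Phi(B')=\tfrac12\Phi(s)+\tfrac12\Phi(d).\tag{3.1}$$

The sum $s$ determines the common part of the blocks and the *support* $S$ of $d$. A *split* of $S$ is a function with values $\pm1$ on $S$, zero elsewhere, and total $0$. Every split gives a twin with the same sum, and $\Phi(d)$ always has total $-|S|$.

LEMMA 3.1. *Let $W$ be either $\Omega$ or an interval of $3R\le v/2$ points, and put $D=|W|$. Let $\Lambda/100\le q\le D/4$, $\pi=q/D$ and $K=m\pi$, where $q$ and $m\le v^2$ are integers. Let $w$ be an error, of range $R$ in the second case, with $\|w\|_{q,D}\le L'$, where $1\le L'\le K/\sqrt\Lambda$.*

*Then there are independent random splits $d_1,\dots,d_m$, with supports uniformly distributed among the $4q$-subsets of $W$, such that whp each is $q$-flat and*
$$\Big\|\sum_j(\Phi(d_j)-\beta_0)-w\Big\|_{q,D}\lesssim\frac{L'^2}K+\frac{L'}{\sqrt q}+\sqrt K .$$
*Here $\beta_0=-4q\,\Phi(W)/\{D(D-1)\}$ is the mean of $\Phi(d)$ for a uniformly random split of such a support.*

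PROOF. For a matrix $Q$ on $W\times W$, let $[\![Q]\!]$ be the largest of three numbers: the maximal absolute entry, $\sqrt\pi$ times the maximal Euclidean norm of a row or column, and $\pi$ times the operator norm. It is at most the maximal absolute row or column sum. Put $\Delta Q(\delta)=\sum_{x-y=\delta}Q(x,y)$ for $\delta\ne0$, and $\Delta Q(0)=0$. The Cauchy–Schwarz inequality gives

$$\|\pi\Delta Q\|_{q,D}\le2[\![Q]\!],\qquad [\![\pi QQ^{\mathsf T}]\!]\le[\![Q]\!]^2.\tag{3.2}$$

We first find a matrix $\Gamma_0$ with zero row and column sums such that

$$\Delta\Gamma_0=w,\qquad[\![\Gamma_0]\!]\lesssim\pi L',\qquad\Gamma_0(x,x)\lesssim\pi L'/\sqrt q.\tag{3.3}$$

If $W=\Omega$, direct calculation shows that we may take
$$\Gamma_0(x,y)=\frac{w(x-y)+(w(x)+w(y))/D}{v-2-2/D}.$$

Otherwise translate $W$ to $[-R,2R-1]$. Let $\varphi$ be the uniform distribution on $[0,R-1]$, and put $w_1(\delta)=R^{-1}\sum_{\delta\le j\le R}w(j)$ for $|\delta|\le R$. Since $w$ is even with total $0$, $w_1$ also has total $0$. Take
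$$\Gamma_0(x,y)=\frac1R\sum_{c=0}^{R-1}\big\{w(x-c)(e_0-\varphi)(y-c)+w_1(x-c)(e_0-e_R)(y-c)\big\}.$$
Its row and column sums vanish. The identity $w_1(\delta)-w_1(\delta+R)=R^{-1}\sum_{j=0}^{R-1}w(\delta+j)$ gives $\Delta\Gamma_0=w$.

The function $w_1$ is a moving average of $w$, up to a bounded factor, restricted to an interval. Hence $\|w_1\|_{q,D}\lesssim L'$. Each of the two parts of $\Gamma_0$ is $R^{-1}$ times a product of three operators: convolution with $w$ or $w_1$, a coordinate projection, and convolution with a function of $\ell_1$-norm at most $2$. This gives the bound on $[\![\Gamma_0]\!]$. The diagonal entries are at most $3\|w\|_1/R^2=O(\|w\|_2/R^{3/2})$, which completes (3.3).

Put $c_0=4q^2/\{D(D-1)\}$ and $\Gamma=\Gamma_0/(2mc_0)$. For some $\alpha\lesssim L'/K$ we have $[\![\Gamma]\!]\le\alpha$ and $|\Gamma(x,x)|\le\alpha/\sqrt q$.

We now define $d$. Choose uniformly $2\lfloor D/4\rfloor$ disjoint ordered pairs $(x,x')$ in $W$, and regard each as the vector $e_x-e_{x'}$. Select at random $q$ *passive* pairs $b$ from the first half of the list and $q$ *active* pairs $a$ from the second half. Put $\kappa_{ab}=a^{\mathsf T}\Gamma b$. Give the passive pairs independent uniform signs $\varepsilon_b$. Then give the active pairs independent signs $\xi_a$ with means $\eta_a=\sum_b\kappa_{ab}\varepsilon_b$, and let
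$$d=\sum_b\varepsilon_bb+\sum_a\xi_aa.$$

Condition on the whole list, and put $\varepsilon_b=0$ for the pairs not selected. The matrix $\kappa$ on the whole list has entries $O(\alpha)$, row and column norms $O(\alpha/\sqrt\pi)$ and operator norm $O(\alpha/\pi)$. So whp $\eta_a\lesssim\alpha$ for all $a$ in the second half, and the definition is legitimate.

With $z_a=\hat a(\theta)$, the active part of $\hat d(\theta)$ is whp $(q/\lfloor D/4\rfloor)z^{\mathsf T}\kappa\varepsilon+\tilde O(\sqrt q)$. Also whp
$$z^{\mathsf T}\kappa\varepsilon\lesssim\sqrt\pi\|\kappa^{\mathsf T}z\|_2+\|\kappa^{\mathsf T}z\|_\infty\lesssim\alpha\sqrt{D/\pi}.$$
The passive part is whp $\tilde O(\sqrt q)$. Thus $d$ is whp $q$-flat.

It remains to compute $\mathbb E\,d(x)d(y)$ for $x\ne y$. Suppose that $Q$ has zero row and column sums, and that $x',y'$ are random distinct points of $W\setminus\{x,y\}$. Then

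$$\mathbb E\,(e_x-e_{x'})^{\mathsf T}Q(e_y-e_{y'})=Q(x,y)+O\Big(\frac{|Q(x,y)|+|Q(y,x)|+\max_z|Q(z,z)|}{D}\Big).\tag{3.4}$$

The terms in which $x$ and $y$ form one pair contribute $-4q/\{D(D-1)\}$, which gives $\beta_0$. Two passive pairs contribute nothing. Since $\mathbb E\xi_a\varepsilon_b=\kappa_{ab}$ given the positions, (3.4) shows that a passive and an active pair contribute $c_0(\Gamma+\Gamma^{\mathsf T})+\pi^2Q_1$. Here $Q_1$ has absolute row and column sums $O(\alpha/\sqrt q)$.

For two active pairs $a=e_x-e_{x'}$ and $a'=e_y-e_{y'}$, we have $\mathbb E\xi_a\xi_{a'}=\sum_b\kappa_{ab}\kappa_{a'b}$ given the positions. Averaging a passive pair over the other $D-4$ points gives
$$\mathbb E_b\,\kappa_{ab}\kappa_{a'b}=\frac2{D-5}\Big\{a^{\mathsf T}\Gamma\Gamma^{\mathsf T}a'+O\Big(\sum_{z,z'\in\{x,x',y,y'\}}\Gamma(z,z')^2\Big)\Big\}.$$
Now average over $x',y'$ and apply (3.4) to $\Gamma\Gamma^{\mathsf T}$. These terms contribute one scalar, of size $O(\pi^3)$, times
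$$\Gamma\Gamma^{\mathsf T}(x,y)+O\big(\Gamma(x,y)^2+\Gamma(y,x)^2+\alpha^2/q\big).$$
By (3.2) this contribution is $\pi^2Q_2$ with $[\![Q_2]\!]=O(\alpha^2)$.

For $m$ independent copies of $d$ we therefore get
$$\sum_j\mathbb E\Phi(d_j)=m\beta_0+w+K\pi\Delta(Q_1+Q_2).$$
The result follows from (3.2) and Lemma 2.3. ∎

**4. An absorber for the differences.** In this section we construct a small random family of blocks whose splits can cancel an error exactly.

A *cell* consists of two twins with the same sum $s$ and with splits $d,d'$. By (3.1) its four blocks contribute $\Phi(s)+\frac12\Phi(d)+\frac12\Phi(d')$. The coefficients of $\Phi(d)$ and $\Phi(d')$ have the same parities, so their average is integral. We take $d'=d$ unless stated otherwise.

A *batch* consists of independent random supports $S_j$ of nonrandom even sizes, one for each cell, and of a nonrandom integral function $\beta$ with total $-\sum|S_j|$. The *effect* of a choice of splits is the integral error
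$$\sum_j\{\tfrac12\Phi(d_j)+\tfrac12\Phi(d_j')\}-\beta.$$
The law of the supports will never depend on the error to be cancelled. The common parts of the twins are added at the end. For $2\Lambda\le D\le v/2$ put
$$\pi_D=\max(\rho,\Lambda/D),\qquad\sigma_D=\pi_DD,\qquad\|w\|_D=\|w\|_{\sigma_D,D}.$$

LEMMA 4.1. *Fix $L'\lesssim L$. There is a batch of $\tilde O(L/\pi_D)$ supports with the following property. For each fixed integral error $w$ of range $D$ with $\|w\|_D\le L'$, whp the splits can be chosen so that $w$ minus their effect has range $0.9D$ and norm $\tilde O(L)$.*

PROOF. Write $\pi=\pi_D$ and $\sigma=\sigma_D$. Let $P$ be the interval of integers in $[0,D/(200\ell))$, and $M$ that in $[0.2D,0.8D]$. Let $u_0$ be the restriction of $w$ to $(0.9D,D]$, with the value at $v/2$ halved if that point occurs. Define
$$N_\tau(u)=\max\Big\{\frac{\|u\|_\infty}\tau,\ \frac{\|u\|_2}{\sqrt{\tau D}},\ \frac{\|\hat u\|_\infty}{\sqrt{\tau D/\pi}}\Big\}.$$
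Let $\tau_0$ be the largest power of $2$ not exceeding $\pi|P|$. Then $N_{\tau_0}(u_0)\le L''$ for a fixed $L''$ with $L\le L''\lesssim L$. Put $K=L''\ell^{C_1}$, with $C_1$ a large constant, and $m=\lceil K/\pi\rceil$.

We use $m$ supports in each of the rounds $\tau=\tau_0,\tau_0/2,\dots,1$. Each split has the form $X+Y+Z$, with $Y$ on $P$, $Z$ on $M$, and $X$ on an interval $A$ near $D$. The terms $\Phi(X,Y)$ will add up to $u_0$. A round starts with an integer remainder $u$, supported on a nonrandom interval $J$, with $N_\tau(u)\le L''$.

Suppose that $\tau>1$. Put $A=J+P$ and $c=u/(m\pi\tau)$. Let the values of $Y_j$ on $P$ be independent, each equal to $1$ or $-1$ with probability $\tau/(2|P|)$ apiece, and to $0$ otherwise. Put $\eta_j(x)=\sum_yc(x-y)Y_j(y)$. Whp
$$\|\eta_j\|_\infty\lesssim\sqrt{\tau/|P|}\,\|c\|_2+\|c\|_\infty\lesssim L''/K,$$
so $\|\eta_j\|_\infty\le1$ if $C_1$ is large. Given $Y_j$, let the values of $X_j$ on $A$ be independent and in $\{0,\pm1\}$, nonzero with probability $\pi$ and with mean $\pi\eta_j(x)$.

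Whp $Y_j$ is $\tau$-flat. The conditional mean of $X_j$ has transform $\pi\hat c\hat Y_j\lesssim\sqrt\sigma$, so whp $X_j$ is $\sigma$-flat. Also $\mathbb E\Phi(X_j,Y_j)=\pi\tau c=u/m$. By Lemma 2.3, the new remainder $u-\sum_j\Phi(X_j,Y_j)$ whp has $N_{\tau/2}\lesssim\sqrt K$, which is below $L''$. It is supported on $J+P-P$. There are at most $\log_2v$ rounds, so all the intervals $A$ lie in $[0.89D,1.01D]$.

In the last round take $A=J$ and $Y_j=e_0$, and put each $x\in A$ in each support independently with probability $\pi$. Whp each $x$ lies in at least $K/2\ge|u(x)|$ supports. We now use different splits for the two twins of a cell. Independently for each $x$, choose the signs uniformly subject to
$$\sum_j\{X_j(x)+X_j'(x)\}=2u(x).$$
This removes the remainder exactly. By symmetry $\mathbb EX_j=u/m$. This mean is bounded by $\pi$ and is $\sigma$-flat, so whp $X_j$ is $\sigma$-flat. The same holds for $X_j'$, which is treated below exactly as $X_j$ is.

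In every round, complete the support by a uniformly random subset of $M$. Choose its size $z$ so that the whole support has a fixed even size and $z$ has mean $\pi|M|+O(1)$. Whp $z=(1+o(1))\pi|M|$, while the total $\zeta$ of $X_j+Y_j$ is $\tilde O(\sqrt\sigma)$. Let $Z_j$ be a uniformly random signing of this subset with total $-\zeta$. Whp it is $\sigma$-flat. Finally, spread $\beta$ as evenly as possible over $1\le|\delta|\le0.9D$, so that $\|\beta\|_\infty\lesssim K$.

The effect is now $u_0(\delta)+u_0(-\delta)+F(\delta)$. Here $F$ consists of $-\beta$ and of all terms other than $\Phi(X,Y)$ and $\Phi(Y,X)$, and it has range $0.9D$. It is enough to show that $\|F\|_D\lesssim K$, and we may treat each round separately.

Flatness gives $\|\hat F\|_\infty\lesssim m\sigma\lesssim KD$. Lemma 2.3(i), applied to the supports, gives $\|F\|_\infty\lesssim K\sigma$. We still need $\|F\|_2\lesssim K\sqrt{\sigma D}$.

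For $\sum\Phi(Y_j)$ this follows from Lemma 2.4. For $\sum\Phi(X_j)$, apply that lemma conditionally on the $Y_j$. The conditional mean $\bar X_j$ satisfies
$$\|\Phi(\bar X_j)\|_2\le\|\hat{\bar X}_j\|_\infty\|\bar X_j\|_2\lesssim\pi\sqrt{\sigma D},$$
which suffices.

For the terms involving $Z_j$, condition on all the $X_j$ and $Y_j$. For distinct $x,x'\in M$,
$$\mathbb EZ_j(x)=-\frac\zeta{|M|},\qquad\mathbb EZ_j(x)Z_j(x')=\frac{\zeta^2-z}{|M|(|M|-1)}.$$
By flatness, the sum of $X_j+Y_j$ over any interval is $\tilde O(\sqrt\sigma)$. Hence the conditional means of $\Phi(Z_j)$ and $\Phi(Z_j,X_j+Y_j)$ are $\tilde O(\pi)$ at every point. By Lemma 2.3(ii), the sum of their fluctuations has Euclidean norm $\tilde O(\sqrt m\,\sigma)=\tilde O(\sqrt{K\sigma D})$. This completes the proof. ∎

The last traces of the error are removed with supports of four points. A *switch* replaces one split of such a support by another, and so exchanges two points between the blocks of a twin. We use the following switches and their reverses. Their effects are shown on the right.

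$$\begin{aligned}
\{0,\gamma+1\}|\{1,\gamma+2\}&\to\{0,\gamma+2\}|\{1,\gamma+1\}:&&E_\gamma-2E_{\gamma+1}+E_{\gamma+2},\\
\{0,\gamma\}|\{\gamma',\gamma+\gamma'\}&\to\{0,\gamma'\}|\{\gamma,\gamma+\gamma'\}:&&2E_{\gamma'}-2E_\gamma,\\
\{0,\gamma\}|\{3\gamma,4\gamma\}&\to\{0,4\gamma\}|\{\gamma,3\gamma\}:&&E_{2\gamma}+E_{4\gamma}-2E_\gamma.
\end{aligned}\tag{4.1}$$

Suppose that $v$ is even and $\gamma'=v/2$ in the second line. Translation by $v/2$ then preserves both partitions. If we make the exchange only in the translates of the twin by $0,\dots,v/2-1$, all pairs of treatments with a given difference are still affected equally, and the effect is halved. We call this a *half-switch*. It is carried out on the final design, in Section 7.

LEMMA 4.2. *There are a random family of $N\le\mu^{0.65}/\rho$ cells, with sums $s_j$, and a nonrandom integral $\beta$, with the following properties.*

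(i) *For each fixed integral error $w$ with $\|w\|_*\le L/2$, whp the splits can be chosen to have effect $w$, allowing at most two half-switches.*

(ii) *The $s_j$ are independent and whp flat, and $\mathbb Es_j(x)=2\rho+O(\Lambda/v)$ for $x\in\Omega$.*

(iii) *Whp $\|\sum_j\Phi(s_j)+\beta-4NU\|_*\le\mu^{0.7}$.*

We call this family an *absorber*.

PROOF. We use independent batches, so that the current error is always independent of the next batch. Suppose that the error has range $D\ge20\Lambda$ and that $\|w\|_D\le L$. This holds initially, with $D=v/2$.

Eighteen applications of Lemma 4.1 reduce the range to $R=\lfloor D/6\rfloor$ and leave norm $\tilde O(L)$. Now apply Lemma 3.1 on an interval of $3R$ points, with $q=\lfloor3R\pi_D/4\rfloor$ and $K$ of order $L\Lambda$. For the function $\beta$ of this batch, round $m\beta_0$ to an integral function with the same total and range, changing each value by $O(1)$. The new error has range $D/2$ and norm $\tilde O(L/\sqrt\Lambda)$, which is below $L$. So we can repeat with $D/2$.

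We end with range less than $20\Lambda$ and $\|w\|_\infty\le10\Lambda L$. The first switch in (4.1), used $O(L\Lambda^3)$ times for each $\gamma\le20\Lambda$, reduces $w$ to $a(E_1-E_2)$ with $a=O(L\Lambda^3)$. The second reduces $a$ to $0$ or $1$.

If $v$ is odd, put $\gamma=(v+1)/2$. Then $E_1-E_2=(E_1+E_2-2E_\gamma)+(2E_\gamma-2E_2)$ is the effect of two switches. If $v$ is even, $E_1-E_2=(E_1-E_{v/2})+(E_{v/2}-E_2)$ is the effect of two half-switches. A last batch of $O(L\Lambda^4)$ supports provides all these switches in both directions, with $\beta$ computed from their initial splits. This proves (i) and the bound on $N$. The sum $\beta$ over all the batches satisfies $\|\beta\|_\infty\lesssim L\Lambda^4$.

We now add the common parts. Each support $S$ lies in at most four disjoint *windows*. These are the interval $W$; or $A$, $M$ and $P$ (or $\{0\}$); or four single points. The law of $S$ is invariant under permutations within the windows, and whp $|S\cap I|\le2\rho|I|+O(\Lambda)$ for each window $I$.

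Translate the support and its windows by a uniformly random amount, subject to $0$ lying in no window. There are at least $v/3$ choices, and $\Phi(d)$ is unaffected. In each window choose $\max(0,\lfloor\rho|I|-|S\cap I|/2\rfloor)$ common points at random from $I\setminus S$. There is room because $\rho\le1/2$. The rest of $\Omega$ has at least $v/3$ points, and we count it as one more window. Choose random common points there to make the block size $k$. In every window we then have

$$\sum_{x\in I}s(x)=2\rho|I|+O(\Lambda).\tag{4.2}$$

Given the translation and the numbers of points in the windows, the mean of $\hat s(\theta)$ is $O(\Lambda)$ for $\theta\ne0$. Hence whp $s$ is flat. Given the translation, $\mathbb Es(x)=2\rho+O(\Lambda/|I|)$ on $I$. Averaging over the translation gives (ii).

Given the translation, $\mathbb Es(x)s(y)$ is constant over the pairs $x\ne y$ in $I\times I'$. Let $h=\max(|I|,|I'|)$. By (4.2), the sum of its deviations from $4\rho^2$ is $O(\Lambda\rho h+\Lambda^2)$. A proportion $O(1/h)$ of these pairs have any given difference. Hence $\mathbb E\Phi(s)-4U$ is $\tilde O(\Lambda\pi_D)$ at every point for a cell used at range $D$, and is $O(\Lambda^2)$ for a cell of the last batch. The sum over all cells is $\tilde O(L\Lambda^6)=\tilde O(\mu^{0.66})$ at every point. Lemma 2.3, with $K=\mu^{0.66}$, now gives (iii). ∎

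**5. Blocks for correcting the steps.** In this section we prepare blocks whose ordering can later be adjusted. A *move* is a vector $e_{a_3}+e_{a_4}-e_{a_1}-e_{a_2}$ with all $a_i\in\Omega$ and $a_1+a_2=a_3+a_4$. Write $\partial_h(a)=e_{a+h}-e_a$.

LEMMA 5.1. *There is a set $\mathcal M$ of moves, closed under negation, in which each element of $\Omega$ occurs $\tilde O(1)$ times, with the following property. Every integer function $w$ on $\Omega$ with $\sum w(\delta)=0$ and $\sum\delta w(\delta)\equiv0\pmod v$ is an integer combination of $\mathcal M$ with coefficients $O(\|w\|_\infty)$.*

PROOF. Let $h$ run over the powers of $2$ below $v$. An integer function $f$ with total $0$ on $r<v$ consecutive integers satisfies
$$f=r^{-1}\sum_{x<y}(f(y)-f(x))(e_y-e_x).$$
Expand each $e_y-e_x$ along the binary digits of $y-x$, in increasing order. A given $\partial_h(a)$ is used by at most $r$ pairs. By the integrality of network flows, $f$ is therefore an integer combination of the $\partial_h(a)$ within the interval, with coefficients at most $2\|f\|_\infty$.

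Apply this to get $w=\sum f_h(a)\partial_h(a)$, where $a\in V_h=\{a:a,a+h\in\Omega\}$. The totals $m_h=\sum_af_h(a)$ satisfy $\sum hm_h=cv$ for an integer $c=O(v\|w\|_\infty)$.

Write $v$ as a sum of our powers of $2$, each used at most twice. This gives a closed walk in $\mathbb Z_v$, and at least $v/2$ of its translates avoid $0$. Subtract $c$ such walks from the flow, spread evenly over the translates. Now $\sum hm_h=0$, so $m_1$ is even. Use the relations $\partial_h(a)+\partial_h(a+h)=\partial_{2h}(a)$, spread evenly over the available $a$, to make $m_1=0$, then $m_2=0$, and so on. All totals stay $O(v\|w\|_\infty)$ and all coefficients stay $O(\|w\|_\infty)$.

Every $f_h$ now has total $0$. Number the elements of $V_h$ consecutively and apply the first paragraph to $f_h$. This expresses $w$ through the moves $\partial_h(b)-\partial_h(a)$, where the numbers of $a$ and $b$ differ by a power of $2$. Take these moves, with both signs, as $\mathcal M$. ∎

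We next realize each move on a small set of points. Let $H(h;a,b,c,c')$ denote the pair of paths
$$(x-a,\ x,\ x+h+b),\qquad(x-c,\ x+h,\ x+h+c').$$
Exchanging their middle points changes the multiset of steps by $\partial_h(a)-\partial_h(b)-\partial_h(c)+\partial_h(c')$. Doing this in both $H(h;a_1,b,a_2-h,b')$ and $H(h;b,b',c,c)$ changes it by
$$e_{a_1+h}+e_{a_2-h}-e_{a_1}-e_{a_2}.$$
Make the same construction for $a_3,a_4$, with $h+a_1-a_3$ in place of $h$ and with new $b,b',c$, and run it backward. The four pairs of paths together realize the move, and no end point changes.

Choose $h$, the six other free parameters and the four points $x$ independently and uniformly. Each difference between two of the 24 points is then either uniformly distributed or equal to some $\pm a_i$. So the points are distinct with probability at least $1/2$. Condition on this, independently for each move of $\mathcal M$. By Chernoff's inequality we can fix these *patterns* so that each $\delta\in\Omega$ occurs $\tilde O(1)$ times in all as a difference within a pattern. Add patterns consisting of one two-point path until all $\delta\in\Omega$ occur equally often as steps of the initial paths. The bound on differences still holds.

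Take $\lceil\lambda^{0.55}\rceil$ copies of every pattern, and put $g=\lfloor p\lambda^{-0.05}\rfloor$. Distribute the copies among $N_1\lesssim\lambda^{0.6}v/p$ groups, with at most $g$ in a group and with copies of one pattern in different groups. Translate all copies independently and uniformly.

Let $G_i$ be the union of the $i$th group, with $0$ deleted. Let $T_i$ be a uniformly random $(p-1)$-subset of $\Omega$ containing $G_i$. The corresponding *planted block* $B_i$ is $T_i$ if $k=p-1$, and is $\Omega\setminus T_i$ otherwise. In either case $N_1\lesssim L/\rho$, because $\lambda=\mu$ in the first case, while $v/p\le2$ and $\lambda\le\mu/\rho$ in the second.

A copy is *intact* if it avoids $0$ and the other copies in its group. Divide $T_i$ into $u_i\ge p/2$ *segments*, namely the initial paths of the intact copies and the remaining single points. Let $Q_i(\delta)$ count the ordered pairs of distinct segments for which the step from the end of the first to the start of the second is $\delta$.

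LEMMA 5.2. *The planted blocks are independent, and $\Pr(x\in B_i)=\rho+O(1/v)$ for $x\in\Omega$. Whp the following hold.*

(i) *Each $B_i$ is flat, and $\|\sum_i(\Phi(B_i)-U)\|_*\lesssim L$.*

(ii) *Each pattern has $O(\sqrt\lambda)$ copies which are not intact.*

(iii) *Each of $\sum_iQ_i(\delta)/u_i$ and $\sum_i\Phi(T_i)(\delta)/(p-1)$ varies by $\tilde O(\sqrt\lambda)$ over $\delta\in\Omega$.*

PROOF. Given the translations, a point lies in $B_i$ with probability $\omega$ on $G_i$ and with some probability $r$ on the rest of $\Omega$. Here $\omega=1$ if $B_i=T_i$, and $\omega=0$ otherwise. Before $0$ is deleted the law of $G_i$ is translation invariant, and the deletion changes $r$ by $O(1/v)$. This gives the first assertion.

By McDiarmid's inequality, whp $|G_i|$ is within $\tilde O(\sqrt g)$ of its mean and $\hat G_i(\theta)\lesssim\sqrt g$ for $\theta\ne0$. Thus $r=r_0(1+\tilde O(k^{-1/2}))$ for a nonrandom $r_0=O(\rho)$. Since $|\omega-r|\sqrt g=O(\sqrt k)$, whp $B_i$ is flat.

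Let $n_i(\delta)$ count the occurrences of $\delta$ as a difference within a copy in group $i$, so that $\sum_in_i(\delta)\lesssim\lambda^{0.55}$. The probability that given points avoid $G_i$ is a product over the copies. Comparing these products gives, for distinct $x,y\in\Omega$,
$$\operatorname{Cov}(G_i(x),G_i(y))=O\big(n_i(x-y)/v+g/v^2\big).$$
Put $\psi=r_0+(\omega-r_0)G_i$. Its mean on $\Omega$ is the constant $\rho(1+\tilde O(k^{-1/2}))$, and
$$\Pr(x,y\in B_i)=(1+\tilde O(k^{-1/2}))\,\mathbb E\psi(x)\psi(y)+O(\rho/v).$$
It follows that
$$\mathbb E\Phi(B_i)(\delta)-U(\delta)\lesssim\rho\sqrt k+(\omega-r_0)^2n_i(\delta).$$
We have $(\omega-r_0)^2\lambda^{0.55}=O(L)$ in both cases, so the sum over $i$ is $\tilde O(L\sqrt k)$. With Lemma 2.3 this bounds the first two components of the norm in (i). Flatness bounds the third.

A copy fails to be intact with probability $O(g/v)=O(\lambda^{-0.05})$, independently for the copies of one pattern. This gives (ii).

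For (iii), condition on the translations, which determine $u_i$. The set $T_i\setminus G_i$ is uniformly random in $\Omega\setminus G_i$. Count the pairs in $Q_i(\delta)$ according as none, one or both of the segments lie in $G_i$. In each case the conditional mean is a number independent of $\delta$, plus $O(\Phi(G_i)(\delta)+p/v)$. The same is true of $\Phi(T_i)(\delta)$. Moreover,
$$\frac1p\sum_i\big\{\mathbb E\Phi(G_i)(\delta)+p/v\big\}\lesssim\frac{\lambda^{0.55}+N_1g^2/v}{p}+\frac{N_1}v\lesssim\sqrt\lambda.$$
Finally, the two sums in (iii) have independent terms in $[0,1]$ and means $\tilde O(\lambda^{0.6})$. Their fluctuations are whp $\tilde O(\lambda^{0.3})$. ∎

**6. Choice of the blocks.** In this section we find blocks $B_1,\dots,B_t$, including the planted ones, such that

$$\sum_iB_i=\mu\Omega,\qquad\sum_i\Phi(B_i)+F_0=tU=(k-1)\mu\,\Omega.\tag{6.1}$$

Here $F_0$ is the effect of at most four half-switches. The first equation will be met with the help of the following lemma.

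LEMMA 6.1. *Let $\nu_0=t'\rho$ be of order $\mu^{0.55}$. Let $\nu$ be an integer function on $\Omega$ with total $t'k$, such that $\nu(x)=\nu_0+\tilde O(\sqrt\mu)$ and $\hat\nu(\theta)\lesssim t'\sqrt k$ for $\theta\ne0$. Then there are $t'$ blocks with sum $\nu$ and with $\|\sum(\Phi(B_i)-U)\|_*\lesssim\nu_0$.*

PROOF. Independently for each $x$, put $x$ into a uniformly chosen $\nu(x)$ of the sets $V_1,\dots,V_{t'}$. Whp $\hat V_i(\theta)\lesssim\sqrt k$ for $\theta\ne0$. Write $\nu=\nu_0\Omega+f$. By Lemma 2.4, whp at every point
$$\sum_i\Phi(V_i)=\Phi(\nu)/t'+\tilde O(\nu_0\sqrt k)=t'U+\Phi(f)/t'+\tilde O(\nu_0\sqrt k).$$
Also $\|\Phi(f)\|_\infty/t'\lesssim\nu_0k$ and $\|\Phi(f)\|_2/t'\le\|\hat f\|_\infty\|f\|_2/t'\lesssim\nu_0\sqrt{kv}$.

It remains to correct the sizes. Fix $X\subset\Omega$ with $|X|=\lceil\ell^2\sqrt k/\rho\rceil$, and delete $X$ from all the sets. Whp the $i$th set then lacks $b_i=(1+o(1))\rho|X|$ points. Join each $x\in X$ to each index $i$ independently with probability $3\rho/2$. We want a subgraph with degrees $\nu(x)$ and $b_i$.

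Put $\Sigma=\sum_{x\in X}\nu(x)=\sum b_i$. Let $X'\subset X$ and a set $I$ of indices have total demands $a\Sigma$ and $a'\Sigma$. By the max-flow min-cut theorem, we need at least $(a+a'-1)\Sigma$ edges between them. This is a condition only when $a+a'>1$, and $aa'\Sigma=(1+o(1))\rho|X'||I|$ edges are enough.

Suppose that $a\le a'$; the other case is symmetric. Then $a'>1/2$ and $1-a'<a$. For given $|X'|$ there are $\exp O(a\ell(|X|+t'))$ such pairs of sets. By Chernoff's inequality each fails with probability at most $\exp(-ca\Sigma)$, for a constant $c>0$. Both $\rho|X|$ and $\rho t'$ exceed $\ell^2$, so whp no pair fails. Refill the sets according to the subgraph.

Each set has changed in $\tilde O(\sqrt k)$ points, so the blocks are flat. This bounds the third component of the norm. Let $I(x)$ consist of the indices originally chosen for $x$ and, if $x\in X$, of its neighbors in the graph. The count of a difference $\delta$ has changed by at most
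$$\sum_{x\in X}\{|I(x)\cap I(x+\delta)|+|I(x)\cap I(x-\delta)|\}.$$
These terms are $\tilde O(\nu_0)$, have means $O(\rho\nu_0)$ and fall into boundedly many independent classes. Hence the sum is whp $\tilde O(\nu_0\sqrt k)$, as required. ∎

We build the blocks in two independent halves, of sizes $t_1=\lfloor t/2\rfloor$ and $t_2=t-t_1$. First fix integer functions $\nu_1,\nu_2$ on $\Omega$, with sum $\mu\Omega$ and totals $t_hk$, such that $\nu_h-t_h\rho\Omega$ is bounded and $v$-flat. A constant plus a random subset will do for $\nu_1$.

The function $tU$ is integral. For even $v$ this needs $(k-1)\mu$ to be even, which follows from $tk(k-1)=(k-1)\mu(v-1)$. So we can also fix integral functions $U_1,U_2$, with sum $tU$ and totals $t_hk(k-1)$, such that $U_h-t_hU$ is bounded.

Put an absorber into each half, and put the planted blocks into the first. For the moment, count an absorber as contributing $\sum\Phi(s_j)+\beta$ to the differences. By Lemmas 4.2 and 5.2, the deviation $w$ from $U$ per block then whp has $\|w\|_*\le2\mu^{0.7}$.

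In each half reserve $t'$ places, with $t'\rho$ of order $\mu^{0.55}$, so that an even number $2m$ of places remain. Fill these with twins whose splits are given by Lemma 3.1, applied to $-2w$ with $W=\Omega$ and $q=\lfloor k/2\rfloor$. If $k$ is odd, give each twin one random common point. Here $K$ is of order $\mu$.

With uniformly random splits these twins would consist of uniformly random blocks. Hence their sums satisfy $\frac12\mathbb E\Phi(s)+\frac12\beta_0=2U$. By (3.1) and Lemmas 3.1 and 2.3, whp their blocks are flat and the deviation now has norm
$$\tilde O\big(\mu^{0.4}+\mu^{0.7}/\sqrt k+\sqrt\mu\big)=\tilde O(\sqrt\mu).$$

Let $\nu$ be $\nu_h$ minus the sum of the blocks chosen so far. That sum does not depend on any splits. Its terms, one for each cell, planted block or further twin, are independent and whp flat. Their means are $\rho$ per block at each point of $\Omega$, apart from deviations $O(\Lambda/v)$ in $O(\mu^{0.65}/\rho)$ terms. Thus whp $\nu(x)=t'\rho+\tilde O(\sqrt\mu)$ and, for $\theta\ne0$,
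$$\hat\nu(\theta)\lesssim t'\rho+\sqrt v+\Lambda\mu^{0.65}/\rho+\sqrt{tk}\lesssim t'\sqrt k.$$
Lemma 6.1 fills the reserved places, and the first equation of (6.1) holds.

Let $F_h$ be the difference count of half $h$, with the absorber counted as above, minus $U_h$. It is an integral error, and whp $\|F_h\|_*\lesssim\mu^{0.55}$, so that $\|F_h\|_*\le L/2$. Now $F_2$ is independent of the first absorber, and $F_1$ is independent of the second. By Lemma 4.2(i), whp the first has splits with effect $-F_2$ and the second has splits with effect $-F_1$. These splits give the second equation of (6.1). We fix an outcome for which the conclusions of Lemma 5.2 also hold.

**7. Ordering the treatments.** We now complete the proof of Theorem 2.1. Put $T_i=B_i$ if $k=p-1$, and $T_i=\Omega\setminus B_i$ otherwise. For $\delta\ne0$,
$$\Phi(\Omega\setminus B)(\delta)=v-2-2k+B(\delta)+B(-\delta)+\Phi(B)(\delta).$$
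Complementation preserves the support of a twin and the effect of a switch. In both cases, therefore, (6.1) gives

$$\sum_iT_i=\lambda\Omega,\qquad\sum_i\Phi(T_i)+F_0=(p-2)\lambda\,\Omega.\tag{7.1}$$

In a twin awaiting a half-switch, put the two points to be exchanged in the first period. Put the same common point in the second period of both sequences. Also set aside $r=\lceil2\ell\rceil$ sets coming from the flat twins of Section 6. Order the segments of each planted set uniformly at random. In all other sets, except the $r$ set aside, order the unplaced points uniformly at random. Append $0$ to every sequence.

The steps of a base sequence add up to minus its first term. The $r$ sets set aside satisfy $|\hat T(\theta)|\le(p-1)/2$ for $\theta\ne0$, and $2^r>v$. By Fourier inversion, every residue is a sum of one point from each of them. Choose their first terms so that the sum of all steps is $\lambda\sum_{\delta\in\Omega}\delta$ modulo $v$, and order their other points at random.

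Consider a random ordering of $u$ segments, which may be single points. At most $u$ ordered pairs of segments give the step $\delta$. Any $j$ specified pairs are all consecutive with probability at most $(u-j)!/u!$. So the number $Z$ of such steps satisfies $\mathbb E\binom Zj\le1/j!$, and whp $Z\lesssim1$. Its mean is $Q_i(\delta)/u_i$ for a planted set and $\Phi(T_i)(\delta)/(p-1)$ for an unrestricted one.

By (7.1) and Lemma 5.2(iii), the sum of these means varies by $\tilde O(\sqrt\lambda)$ with $\delta$. Bernstein's inequality shows that whp the actual count is within $\tilde O(\sqrt\lambda)$ of that sum. The number of steps $\delta$ inside segments varies by $\tilde O(\sqrt\lambda)$, by Lemma 5.2(ii) and the choice of the patterns. The $O(\ell)$ sets with prescribed first terms contribute $\tilde O(1)$. So do the final steps to $0$, whose expected number is $O(\lambda/p)$ for each $\delta$.

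There are $\lambda(v-1)$ steps in all. Hence the function
$$w(\delta)=\lambda-(\text{number of steps equal to }\delta)$$
has total $0$ and whp satisfies $\|w\|_\infty\lesssim\sqrt\lambda$. Our choice of first terms gives $\sum\delta w(\delta)\equiv0\pmod v$.

By Lemma 5.1, $w$ is a sum of moves of $\mathcal M$, each used $\tilde O(\sqrt\lambda)$ times. Every pattern has at least $\lambda^{0.55}/2$ intact copies, so we can carry out all these moves. They change neither the sets nor the ends of the segments. Every $\delta\in\Omega$ is now a step exactly $\lambda$ times.

The translates of these base sequences satisfy (a), (b) and (c). Finally, carry out the half-switches. Each exchange swaps the first treatments of two subjects who have the same second treatment and the same last treatment. This preserves (a), (b) and (c), and by (7.1) it makes (d) hold. This completes the proof of Theorem 2.1. ∎

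**8. UO designs.** Under the hypothesis of Corollary 2.2, the optimality results quoted in Section 1 now apply to every multiple $n$ of $v(v-1)/g_1$. For each such $n$ there is a design which is UO for direct and for residual effects among connected designs without immediate repetitions [17]. The same design is UO for direct effects among all designs in the model of [10].

We can also remove the restriction on competing designs in the usual model, which has subject, period, direct and residual effects and uncorrelated errors of equal variance. For $3\le p\le v$, Kushner [12] showed that the information matrix for direct effects of any design has trace at most

$$n\Big\{p-1-\frac1p-\frac1{p(p-1)v}\Big\};\tag{8.1}$$

see also Section 4 of [17]. A design whose matrix is completely symmetric and attains (8.1) is UO among all designs [8].

COROLLARY 8.1. *Let $g_2=\gcd(p-2,v-1)$, and suppose that $\min(p-2,v-p)\ge g_2(\log v)^{C_0}$. For every multiple $n$ of $v^2(v-1)(p-1)/g_2$, there is a design which attains (8.1) and is UO for direct effects among all designs.*

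PROOF. Write $n=v^2(p-1)m$, so that $v-1$ divides $m(p-2)$. Theorem 2.1 gives a Patterson design with $p-1$ periods and $t=m$. Repeat its last period. The theorem also gives a Patterson design with $p$ periods and $t=m\{v(p-1)-1\}$. Juxtapose the two, as in [18].

The result is uniform over periods, and by (b)–(d) the blocks $\mathbf C_{11},\mathbf C_{12},\mathbf C_{22}$ of its joint information matrix are completely symmetric. A proportion $f=1/\{v(p-1)\}$ of the subjects have a repeated treatment. The traces of the three blocks, divided by $n$, are
$$p-1-\frac{2f}p,\qquad-\frac{(1-f)(p-1)}p,\qquad\frac{(1-f)(p-1)^2}p.$$
Eliminating the residual effects leaves a completely symmetric matrix with trace $n\{p-1-(1+f)/p\}$, which is (8.1). ∎

As before, only $v^{o(1)}$ values of $p$ are excluded.

We have not estimated $C_0$. Our method also leaves open the cases in which one of $p-1$, $v-p$, $\lambda$ and $t-\lambda$ is below $(\log v)^{C_0}$. If $p-1$ and $v-p$ both reach this bound, Theorem 2.1 still determines the smallest number of subjects up to a factor $O((\log v)^{C_0})$, and shows that it is at most $v(v-1)$.
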